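\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\var}{\mathrm{Var}}

\begin{document}

\title[Concentration by a moment recursion]{Concentration for exchangeable pairs\\ by a moment recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Chatterjee's concentration theorem for exchangeable pairs. The tail bounds and the moment bounds follow from one inequality for integer powers. The constants are unchanged, and the hypothesis of exponential integrability is not needed.
\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}
Exchangeable pairs entered probability through Stein's work on normal approximation \cite{stein72, stein86}. Chatterjee \cite{chatterjee05, chatterjee07} discovered that they also yield concentration inequalities. His main theorem \cite[Theorem~1.5]{chatterjee07} consists of a variance formula, two tail bounds and a moment inequality. It is proved by two separate arguments: a differential inequality for the moment generating function gives the tail bounds, and an inequality for powers gives the moment bound. This note shows that the first argument can be dispensed with. After a shift of the random variable, the inequality for powers becomes a one-step recursion, and Markov's inequality then gives exactly Chatterjee's tail bounds.

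We begin with an example, then state the theorem and explain the idea in its simplest case. The section ends with a comparison with earlier work. Complete proofs, which use no result from the papers cited, are in section~\ref{proofs}.

\subsection{A variable with an exponential tail}
The tail bounds in \cite{chatterjee07} are stated under an assumption that forces all exponential moments to be finite. Here is an elementary case in which that assumption fails and the theorem below still applies.
\begin{prop}\label{geom}
Let $0<q<1$, let $\pp\{X=x\}=(1-q)q^x$ for $x=0,1,\ldots$, and put $W=(1-q)X-q$. Then for all $t\ge 0$,
\[
\pp\{W\ge t\}\le \exp\biggl(-\frac{t^2}{2q+(1+q)t}\biggr).
\]
\end{prop}
\noindent This tail can of course be computed exactly. The point of the example is that $\ee(e^{\theta W})=\infty$ for large $\theta$.

\subsection{The general theorem}
Let $(X,X')$ be an exchangeable pair with values in a separable metric space. Let $f$ and $F$ be measurable real functions such that $f(X)$ and $F(X,X')$ have finite second moments and, almost surely,
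\[
F(X',X)=-F(X,X'), \qquad \ee(F(X,X')\mid X)=f(X).
\]
We abbreviate $F(X,X')$ to $F$, and write
\[
W=f(X), \qquad W'=f(X'), \qquad \Delta=\tfrac12\,\ee\bigl(|(W-W')F|\bigm| X\bigr).
\]
\begin{thm}[Chatterjee]\label{conc}
In this setting $\ee(W)=0$, and the following hold.
\begin{enumerate}
\item[$(i)$] $\var(W)=\frac12\ee((W-W')F)$.
\item[$(ii)$] If $B,C\ge 0$ are constants with $\Delta\le BW+C$ a.s., then for all $t\ge 0$,
\[
\pp\{W\ge t\}\le \exp\biggl(-\frac{t^2}{2C+2Bt}\biggr), \qquad
\pp\{W\le -t\}\le \exp\biggl(-\frac{t^2}{2C}\biggr).
\]
\item[$(iii)$] $\ee(W^{2k})\le (2k-1)^k\,\ee(\Delta^k)$ for $k=1,2,\ldots$.
\end{enumerate}
\end{thm}
\noindent When $C=0$, the bounds in $(ii)$ are read as their limits as $C\downarrow 0$. Part $(ii)$ of the original statement also assumes that $\ee(e^{\theta W}|F|)<\infty$ for every $\theta$. Part $(i)$ assumes there that $\ee(\Delta)<\infty$, which is automatic by the Cauchy--Schwarz inequality.

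\subsection{Simplest case}\label{simple}
Consider the upper tail when $W$ is bounded and $B,C>0$. The idea is to take moments of $Z=C+BW$, the quantity that appears in the hypothesis. It has mean $C$, and $Z\ge\Delta\ge 0$. The inequality for powers, \eqref{power} below, gives
\[
\ee(WZ^k)\le kB\,\ee(\Delta Z^{k-1})\le kB\,\ee(Z^k),
\]
which is the same as
\[
\ee(Z^{k+1})\le (C+kB^2)\,\ee(Z^k).
\]
With equality, this is the recursion for the moments of a gamma distribution. By Markov's inequality, for every $n\ge 0$,
\[
\pp\{W\ge t\}\le \frac{C}{C+Bt}\cdot\frac{C+B^2}{C+Bt}\cdots\frac{C+nB^2}{C+Bt}.
\]
Keep the factors that are at most $1$ and apply $1-x\le e^{-x}$ to each. The exponents form an arithmetic progression whose sum is at most $-t^2/(2C+2Bt)$, which is the required bound. The general proof is this computation with $Z$ truncated.

\subsection{Earlier proofs}
The proofs of $(ii)$ that we know all follow \cite{chatterjee05, chatterjee07}. These include the exposition of Ross \cite[section~7.1]{ross11} and the matrix version of Mackey, Jordan, Chen, Farrell and Tropp \cite[Theorem~4.1]{mjcft14}. One differentiates $m(\theta)=\ee(e^{\theta W})$ under the expectation and bounds $m'$ by a mean value inequality for the exponential. One then integrates the resulting differential inequality, separately for the two signs of $\theta$, estimates the integral, and chooses $\theta$ in Chernoff's bound. Part $(iii)$ requires a second mean value inequality, this time for powers.

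The proof below keeps only the inequality for powers, which comes from factoring $x^k-y^k$. It has no generating function, no derivative and no differential inequality, and a single computation covers both tails. All powers are taken of bounded variables, so no exponential moment is ever required.

What is new is the proof of $(ii)$. The identity \eqref{sym} and its use for $(i)$ are taken from \cite{chatterjee07}, as are the case of \eqref{power} that concerns odd powers of $W$ and the deduction of $(iii)$ from it. To that deduction we add only a truncation, so that $\ee(W^{2k})$ need not be known to be finite in advance. Truncation is a standard device in Stein's method; see for instance Chen, Fang and Shao~\cite{cfs13}, who apply it to a moment generating function. That $BW+C\ge 0$ is noted in \cite{ross11}, to explain why the two tail bounds differ.

\subsection{Tail bounds from moments and recursions}
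The closest precedent for exchangeable pairs is Theorem~2 of Chatterjee and Dey \cite{chatterjeedey10}. They use a moment recursion to treat the condition $\Delta\le\psi(W)$ for suitable even functions $\psi$, assuming that all moments of $W$ are finite. Their bound carries a constant prefactor, and so does not recover $(ii)$. Barbour, Ross and Wen \cite{brw18} derive tail bounds from central moments for general Stein couplings, with a loss in the exponent or in a prefactor.

Our argument is closest in form to that of Arratia and Baxendale \cite{ab15} for bounded size bias couplings. They also replace a generating function by a recursion, in their case for the tail probability itself, and iterate it as long as the factors are at most $1$. For independent bits, H\k{a}z{\l}a and Holenstein~\cite{hh15} obtain a Chernoff bound from Markov's inequality for an uncentered moment. The general principle that the moments of a nonnegative variable control its upper tail at least as well as its moment generating function does is in Philips and Nelson \cite{pn95}.

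\section{Proofs}\label{proofs}
We first deduce the example from Theorem \ref{conc}, and then prove the theorem.
\vskip.1in
\noindent{\bf Proof of Proposition \ref{geom}.} Given $X$, let $X'$ equal $X+1$ with probability $q/2$, equal $\max(X-1,0)$ with probability $1/2$, and equal $X$ otherwise. The values $(x,x+1)$ and $(x+1,x)$ of $(X,X')$ both have probability $(1-q)q^{x+1}/2$, so the pair is exchangeable. For $F(x,y)=2(x-y)\max(x,y)$ we find $\ee(F\mid X)=X-q(X+1)=W$ and
\[
\Delta=\frac{1-q}{2}\bigl(X+q(X+1)\bigr)=\frac{1+q}{2}\,W+q.
\]
Now use part $(ii)$ of Theorem \ref{conc} with $B=(1+q)/2$ and $C=q$. \hfill$\Box$
\vskip.2in
\noindent{\bf Proof of Theorem \ref{conc}.} Let $Y=\varphi(W)$ be square-integrable and put $Y'=\varphi(W')$. Conditioning on $X$ and then swapping $X$ with $X'$ gives $\ee(WY)=\ee(FY)=-\ee(FY')$. Hence
\begin{equation}\label{sym}
\ee(WY)=\tfrac12\,\ee\bigl((Y-Y')F\bigr).
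\end{equation}
The choices $Y=1$ and $Y=W$ give $\ee(W)=0$ and $(i)$.

Suppose now that $\varphi$ is bounded and $b$-Lipschitz, and let $k\ge 1$ be an integer. Then, with the convention $0^0=1$,
\begin{align*}
|Y^k-(Y')^k| &\le |Y-Y'|\sum_{i+j=k-1}|Y|^i|Y'|^j\\
&\le \frac{kb}{2}\,|W-W'|\,\bigl(|Y|^{k-1}+|Y'|^{k-1}\bigr).
\end{align*}
The second step uses $x^iy^j+x^jy^i\le x^{i+j}+y^{i+j}$ for $x,y\ge0$, which is the inequality $(x^i-y^i)(x^j-y^j)\ge 0$. Insert this bound in \eqref{sym}, applied to $Y^k$. The two terms contribute equally, because the swap does not change $|(W-W')F|$. Therefore
\begin{equation}\label{power}
\ee(WY^k)\le kb\,\ee\bigl(\Delta\,|Y|^{k-1}\bigr).
\end{equation}

\vskip.05in
\noindent{\it Part $(ii)$.} Increasing $C$ preserves the hypothesis, so we may assume that $C>0$. In order to treat both tails at once, we allow $B$ to be any real number. Fix $t\ge 0$ and a positive number $b\ge B$, and put
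\[
Z=C+bW,\qquad v=C+bt,\qquad Y=\min(Z^+,v),\qquad M_k=\ee(Z^+Y^k),
\]
where $Z^+=\max(Z,0)$. Then $Y$ is a bounded, nonnegative, nondecreasing, $b$-Lipschitz function of $W$, and its value at $W=0$ is $C$.

Let $k\ge1$. By monotonicity, $\ee(WY^{k-1})=\ee(W(Y^{k-1}-C^{k-1}))\ge 0$. Since $\Delta\le Z-(b-B)W$, it follows that
\[
\ee(\Delta Y^{k-1})\le \ee(ZY^{k-1})\le M_{k-1}.
\]
Also $Z^+Y^k=ZY^k$ and $\ee(Y^k)\le M_{k-1}$, because $0\le Y\le Z^+$. So \eqref{power} gives the recursion
\[
M_k=C\,\ee(Y^k)+b\,\ee(WY^k)\le (C+kb^2)\,M_{k-1}.
\]
Take $n=\lfloor t/b\rfloor$. On the event $\{W\ge t\}$ we have $Z^+Y^n\ge v^{n+1}$, and therefore
\begin{equation}\label{tail}
\pp\{W\ge t\}\le \frac{M_n}{v^{n+1}}\le \frac{M_0}{C}\prod_{k=0}^n\frac{C+kb^2}{v}\le \frac{M_0}{C}\,e^{-t^2/(2v)}.
\end{equation}
For the last step, the $k$th factor is $1-b(t-kb)/v\le e^{-b(t-kb)/v}$, and
\[
\sum_{k=0}^n b(t-kb)=(n+1)b\cdot\Bigl(t-\frac{nb}{2}\Bigr)\ge t\cdot\frac t2 .
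\]

If $B>0$, choose $b=B$. Then $Z\ge\Delta\ge0$, so $M_0=\ee(Z)=C$, and \eqref{tail} is the upper tail bound. If $B\le 0$, let $b\downarrow 0$. Since $M_0\le C+b\,\ee|W|$, we get $\pp\{W\ge t\}\le e^{-t^2/(2C)}$. This is the upper tail bound for $B=0$. It also gives the lower tail bound for every $B\ge0$, because replacing $(f,F,B)$ by $(-f,-F,-B)$ changes neither $\Delta$ nor $BW+C$.

\vskip.05in
\noindent{\it Part $(iii)$.} For $R>0$ let $Y=\max(-R,\min(W,R))$. By \eqref{power} with $b=1$ and H\"older's inequality,
\begin{align*}
\ee(Y^{2k})\le \ee(WY^{2k-1})&\le (2k-1)\,\ee(\Delta Y^{2k-2})\\
&\le (2k-1)\,\bigl(\ee(\Delta^k)\bigr)^{1/k}\bigl(\ee(Y^{2k})\bigr)^{1-1/k}.
\end{align*}
As $\ee(Y^{2k})$ is finite, we conclude that $\ee(Y^{2k})\le(2k-1)^k\,\ee(\Delta^k)$. Now let $R\to\infty$ and use monotone convergence. \hfill$\Box$

\end{document}
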